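# Sheaf torsion and the rigidity of mesh Legendrians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Gavela and Igusa attach a Legendrian link $\Lambda_G\subset J^1\Sigma$ to a bicoloured trivalent graph $G$ in a surface $\Sigma$. They show that it determines the winding number $w(G)$, except possibly for its sign when $|w(G)|=1,2$. We remove this exception. We then classify these links up to Legendrian isotopy when $G$ is monochromatic or polyhedral. Finally, in positive genus, we enlarge their pairs of formally equivalent, non-isotopic links to infinite families on which the mapping class group acts freely.

## 1. Introduction

Let $\Sigma$ be a closed connected oriented surface. A *mesh graph* is a trivalent graph $G\subset\Sigma$, with at least one vertex, whose faces are discs and whose vertices $t$ have colours $\operatorname{sgn}t=\pm1$. Loops and multiple edges are allowed. If there are $P$ positive and $N$ negative vertices, the *winding number* is $w(G)=(P-N)/2$. The *mesh Legendrian* $\Lambda_G\subset J^1\Sigma$ of [AI], recalled in §2, is a link with one 2-sphere for each face.

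### Previous results

Using generating families and Turaev torsion, Álvarez-Gavela and Igusa proved the following.

* If $\Lambda_G$ and $\Lambda_{G'}$ are Legendrian isotopic, then $|w(G)|=|w(G')|$. If this number is not $1$ or $2$, then $w(G)=w(G')$ [AI, Corollaries 1.17, 1.20].
* For every $\Sigma$ there are pairs of formally trivial links which are not Legendrian isotopic, but are related by the 1-jet lift $j^1\varphi$ of a diffeomorphism $\varphi$ of $\Sigma$ [AI, Corollary 1.1]. No *natural* invariant, meaning one preserved by all such lifts, distinguishes them.

They pose the excluded cases as a problem [AI, Problem 1.21], and ask whether sheaves can distinguish their links [AI, §1.3]. Álvarez-Gavela, Igusa and Sullivan [AIS] have since interpreted $|w|$ as a Legendrian higher torsion. I know of no stronger result on the isotopy classes of mesh Legendrians.

### New results

**Theorem A.** *If $\Lambda_G$ and $\Lambda_{G'}$ are Legendrian isotopic, then $w(G)=w(G')$.*

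This solves Problem 1.21 of [AI]. The essential case is the sphere, since in positive genus one can apply [AI] on a finite cover. For example, the three-component Borromean link of [AI, Example 1.13] is not Legendrian isotopic to its mirror image.

The link usually determines much more than $w$. A *flip* contracts an edge joining two distinct vertices of the same colour and expands it in the other way, keeping the colour. Two mesh graphs are *equivalent* if they are related by flips and isotopy in $\Sigma$.

The triangulation dual to $G$ has coloured triangles. Let $\Gamma(G)$ be the quiver consisting of all its vertices and of those edges that separate triangles of different colours, directed with the positive triangle on the right. A *polygon* is the union of the triangles dual to a monochromatic component of $G$ which is a finite tree. Its boundary is a directed cycle of length at least three.

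Call $G$ *polyhedral* if every monochromatic component is a tree and, in the universal cover, the polygons are embedded closed discs, any two of which meet in the empty set, one vertex or one edge.

**Theorem B.** *Equivalent mesh graphs have Legendrian isotopic mesh Legendrians. Conversely, let $G$ be monochromatic or polyhedral, and let $G'$ be any mesh graph. If $\Lambda_G$ and $\Lambda_{G'}$ are Legendrian isotopic, then $G$ and $G'$ are equivalent.*

For instance, suppose that adjacent vertices of $G$ have opposite colours and that the dual triangulation is simplicial. Then $w(G)=0$, yet $\Lambda_G$ determines the coloured graph $G\subset\Sigma$ up to isotopy.

**Theorem C.** *For every $\Sigma$ there are formally trivial mesh Legendrians $\Lambda$, with arbitrarily many components, such that $j^1\varphi(\Lambda)$ and $j^1\varphi'(\Lambda)$ are Legendrian isotopic if and only if the diffeomorphisms $\varphi,\varphi'$ are isotopic.*

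On the sphere this is the result of [AI]. In positive genus it replaces their pairs by infinite families, indexed by all of $\pi_0\mathrm{Diff}(\Sigma)$.

I do not classify the links of two-coloured graphs that are not polyhedral. Theorem A and the categorical invariant of Theorem 5.3 do apply to them.

The proofs use sheaves twisted by a class $q\in H^2(\Sigma;\mathbb C^\times)$. We identify such sheaves on $\Lambda_G$ with representations of a quiver. We then define a torsion by comparing a sheaf on the link with the direct sum of the sheaves of its components. This comparison leaves no ambiguity of sign or of powers of $q$. The quiver relations are a noncommutative form of the handle slide identities in [AI, §4.5], and the connection with dimer algebras is suggested in [AI, §1.4].

## 2. Mesh Legendrians and flips

Push the boundary of each face $i$ slightly outwards to obtain an immersed closed disc $D_i\to\Sigma$. Along each edge two discs overlap in a bigon, called a *lens*. Around each vertex three discs overlap in a triangle, whose *corners* are corners of the three lenses. A face may be adjacent to itself, so in local statements indices refer to local branches of the discs.

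At a vertex, *forward* means clockwise if the vertex is positive and counterclockwise if it is negative. Choose smooth functions $g_i,h_i$ on $D_i$ as follows.

1. The function $g_i$ is positive inside $D_i$ and vanishes transversally on $\partial D_i$.
2. In each lens, $g_i-g_j$ vanishes transversally along one arc, which extends the edge to the two corners. In each triangle the three arcs meet only at the vertex, pairwise transversally.
3. At a corner in $\partial D_i\cap\partial D_j$ we have $h_i<h_j$ if $j$ follows $i$ in the forward direction around the vertex.

For small $\varepsilon>0$, the link $\Lambda_G$ is the union of the spheres $\Lambda_i$ whose fronts are the saucers
$$z=\varepsilon h_i\pm g_i^{3/2}.$$
These formulas describe the front drawn in [AI, §§1.1, 4.5].

**Lemma 2.1.** *The link is embedded for small $\varepsilon>0$, uniformly in compact families of data. Its Legendrian isotopy class depends only on the isotopy class of $G$.*

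*Proof.* Consider one lens. At $\varepsilon=0$ the two saucers meet over the arc $g_i=g_j$, where their differentials differ except at the corners. So the only double points lie over the corners. In the coordinates $(g_i,g_j)$ one sees that they are transverse double points of the Lagrangian projection. For small $\varepsilon$ there is thus a unique nearby double point of that projection. Its two heights differ by $\varepsilon(h_i-h_j)+O(\varepsilon^2)\ne0$.

The drawing of the discs and arcs is determined by $G$ up to isotopy. For a fixed drawing, the allowed $(g,h)$ form a convex set. ∎

**Proposition 2.2.** *A flip does not change the Legendrian isotopy class of $\Lambda_G$.*

*Proof.* Contract the edge to a four-valent vertex at the origin of an oriented chart, with its four edges along the diagonals. Number the surrounding faces $1,2,3,4$ counterclockwise, starting on the right, so that the contracted edge separated $1$ from $3$. Near the origin put
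$$\begin{aligned}
g_1&=x_1-x_2^2+r,& g_2&=x_2-x_1^2+r',\\
g_3&=-x_1-x_2^2+r,& g_4&=-x_2-x_1^2+r',
\end{aligned}$$
$$(h_1,h_2,h_3,h_4)=\nu\,(x_2,-x_1,-x_2,x_1),$$
where $-\nu$ is the colour of the two vertices and $D_m=\{g_m\ge0\}$. For $r=r'=0$, extend these data over $\Sigma$ so that conditions 1–3 hold away from the origin. Then introduce small $r,r'$ using a fixed cutoff equal to $1$ near the origin. Fix a small $\eta>0$, and move $(r,r')$ linearly from $(2\eta,-\eta)$ to $(-\eta,2\eta)$.

Throughout this path, the corner of the lens of $m$ and $m+1$ near the origin satisfies
$$h_m-h_{m+1}=-\nu\eta+O(\eta^2).\tag{1}$$
At the start, $D_2$ and $D_4$ are disjoint near the origin. The discs $D_1$ and $D_3$ meet in a lens with arc $x_1=0$ and corners $(0,\pm\sqrt r)$, at which $h_3-h_1=\mp2\nu\sqrt r$. The arcs meet in two vertices near $(0,\pm3\eta)$, and both have colour $-\nu$. So these are data for $G$. By the symmetry of the formulas under a quarter turn, the final data are data for the flipped graph.

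By (1) and the proof of Lemma 2.1, for small $\varepsilon$ no double point occurs along the path, except possibly near the origin between branches $1,3$ or between branches $2,4$. Parametrize branch $m$ by $z=\varepsilon h_m+u_m^3$, where $u_m^2=g_m$. At a common point of branches $1$ and $3$, equality of the $x_1$-derivatives gives $u_1=-u_3=:u$. Equality of the $x_2$-derivatives and of the heights gives
$$\nu\varepsilon=3ux_2,\qquad \nu\varepsilon x_2+u^3=0.$$
Thus $u(3x_2^2+u^2)=0$, so $u=0$ and $\varepsilon=0$, a contradiction. The same holds for branches $2,4$. The path is therefore a Legendrian isotopy. ∎

This proves the first assertion of Theorem B.

## 3. Background on sheaves

View a Legendrian $\Lambda\subset J^1B$ as the cone $\{(x,z;-\zeta\xi,\zeta):(x,\xi,z)\in\Lambda,\ \zeta>0\}$. Let $D(\Lambda)$ be the category of bounded complexes of sheaves of $\mathbb C$-vector spaces on $B\times\mathbb R$ which have finite-dimensional stalks, vanish for large $|z|$, and have microsupport in this cone away from the zero section. It is a full subcategory of the derived category.

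We also use sheaves twisted by a Čech 2-cocycle $c$ on the base with values in $\mathbb C^\times$. Their gluing maps satisfy the cocycle condition up to the scalars $c$. Write $D_c(\Lambda)$ for the resulting category, which up to equivalence depends only on the class of $c$. Local statements are unaffected by the twist. The complex $\mu hom(E,F)$ is untwisted when $E,F$ have the same twist.

Call the components of the smooth part of the front *walls*, and the components of the complement of the front *chambers*. We use four standard facts.

**(F1) Local rules** ([STZ, §3] for curves, [RS, §3] for surfaces). Suppose that the front has only cusp edges, double curves, triple points and transverse cusp–sheet points. Every $F\in D(\Lambda)$ is constructible for the stratification by singularity type, and its stalk at each point maps isomorphically to the stalk just above. So each wall gives a map from the chamber above it to the chamber below it. These maps satisfy:

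* **(C)** At a cusp edge, the composite of the two wall maps is the identity.
* **(X)** At a double curve, the square of four wall maps commutes and has acyclic total complex.

Objects concentrated in degree zero are equivalent to diagrams consisting of local systems on the chambers, zero on the top and bottom chambers, and wall maps satisfying (C) and (X).

We record the local forms. Near a point $o$ of the front, let $F^\flat$ be the cone of the map to $F$ from the constant sheaf with stalk $F_o$. Rules (C) and (X) give, respectively,
$$F^\flat\cong L\otimes\mathbb C_W,\qquad\qquad F^\flat\cong\bigoplus_a L_a\otimes\mathbb C_{\{z<f_a\}}.\tag{2}$$
The first holds at a cusp edge, with $W$ the inside of the cusp together with its lower wall. The second holds where one, two or three graphs $z=f_a$ meet. Here $L,L_a$ are complexes of vector spaces. At smooth points, cusp edges and double points, (2) holds in every dimension, since the front is locally a product with a planar front.

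At a cusp–sheet point, (C) and (X) split a degree zero diagram into $L\otimes\mathbb C_W$ and a diagram whose only wall is the sheet. All these summands have the required microsupport. This explains why no further condition arises at triple points or cusp–sheet points.

**(F2) Jumps** [KS, §7.5]. For $\ell\in\Lambda$ over a wall, the *jump* $m_\ell(F)$ is the homotopy fibre of the wall map. If $\ell,\ell'$ lie on the same simply connected component of $\Lambda$, then $m_{\ell'}(F)\cong m_\ell(F)[d]$. The integer $d$ is a Maslov index and does not depend on $F$ or on the twist. We call $F$ *simple* if all its jumps have total dimension one.

**(F3)** [KS, §§7.2, 7.5]. If $E$ and $F$ are simple, then $\mu hom(E,F)$ is a shifted rank one local system on each component of $\Lambda$. It lies in degree zero when the jumps of $E$ and $F$ have the same degree. For $E=F$ it is generated by the identity.

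**(F4) Invariance** [GKS, §3]. A Legendrian isotopy $\Lambda^t\subset J^1\Sigma$, $t\in I$, induces an equivalence $\Phi:D(\Lambda^0)\to D(\Lambda^1)$. Each $F$ extends to an object $\mathcal F$ for the trace of the isotopy in $J^1(\Sigma\times I)$, restricting to $F$ and $\Phi F$ at the two ends.

Fact (F4) also holds with twists and on covers of $\Sigma$. To see this, divide a compactly supported ambient contact isotopy into short steps. The kernel of [GKS] for a short step, and its inverse, are supported in a small tubular neighbourhood of the diagonal. On this neighbourhood the two pullbacks of the twist are canonically isomorphic, and the neighbourhood lifts canonically to any cover. So the kernels act in both settings. The microsupport estimates and composition identities are local near the diagonal and are unchanged.

## 4. Sheaves on a mesh Legendrian

Use neighbourhoods of the discs $D_i$ as a cover of $\Sigma$. A twist then consists of a scalar $c_t\in\mathbb C^\times$ at each vertex $t$, namely the clockwise composite of the three gluing maps. Its class in $H^2(\Sigma;\mathbb C^\times)\cong\mathbb C^\times$ is $q=\prod_t c_t$.

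A *step* $\alpha:i\to j$ is an oriented edge of the dual triangulation, and $\bar\alpha$ is its reverse. An object of the abelian category $\operatorname{Rep}_c(G)$ consists of finite-dimensional spaces $M_i$ for the faces and maps $x_\alpha:M_i\to M_j$ for the steps, subject to:

* **(R1)** $1-x_{\bar\alpha}x_\alpha$ is invertible for every step $\alpha$.
* **(R2)** $x_\beta x_\alpha=c_t^{\operatorname{sgn}t}\,x_{\bar\gamma}$ whenever $\alpha,\beta,\gamma$ are consecutive forward steps around a vertex $t$.

Let $S_i$ be the object with $M_i=\mathbb C$ and with all other spaces and all maps zero. The same definitions, and the next proposition, apply to the lift $\widetilde G$ of $G$ to the universal cover.

**Proposition 4.1.** *If $F\in D_c(\Lambda_G)$, then every cohomology sheaf $H^nF$ lies in $D_c(\Lambda_G)$. The objects concentrated in degree zero form a category equivalent to $\operatorname{Rep}_c(G)$. The space $M_i$ is the stalk inside the saucer over the centre of face $i$.*

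*Proof.* Choose the $h_i$ to be supported near the corners and constant near each corner. Label each chamber by the set $\sigma$ of local saucers containing it.

*The diagram.* Extend each $g_i$ by negative values outside $D_i$. At $\varepsilon=0$ the chamber labelled $\sigma\ne\emptyset$ is
$$\max_{i\notin\sigma}g_i<|z|^{2/3}<\min_{i\in\sigma}g_i .$$
It is homotopy equivalent to two copies of a disc glued along a subdisc. So there is one contractible chamber for each face, edge and vertex of $G$. Call its stalk $V_\sigma$, and put $V_\emptyset=0$ and $V_i=M_i$.

If $\sigma'\subset\sigma$ has one element fewer, there is one upper and one lower wall between the two labels. They give maps
$$\iota:V_{\sigma'}\to V_\sigma,\qquad \pi:V_\sigma\to V_{\sigma'}.$$
Rule (C) says that $\pi\iota=1$. Crossings of two upper sheets give all the squares of $\iota$'s. Crossings of two lower sheets give all the squares of $\pi$'s.

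Away from the corners this picture is stable when $\varepsilon$ becomes positive. Consider a corner of $D_1,D_2$, lying inside $D_3$, with $h_1<h_2$. In the topological coordinates
$$\big(g_1-|z-\varepsilon h_1|^{2/3},\ \ g_2-|z-\varepsilon h_2|^{2/3},\ \ z\big)$$
the two saucers are coordinate planes. So the chambers and walls are unchanged. There is one new double curve, $\varepsilon h_1<z<\varepsilon h_2$, where the upper sheet of $1$ crosses the lower sheet of $2$. Its square is
$$\begin{array}{ccc}V_{23}&\xrightarrow{\ \iota\ }&V_{123}\\ {\scriptstyle\pi}\downarrow&&\downarrow{\scriptstyle\pi}\\ V_3&\xrightarrow{\ \iota\ }&V_{13}.\end{array}\tag{3}$$

*Cohomology sheaves.* On cohomology, every $\iota$ is injective and every $\pi$ is surjective. Each square has an $\iota$ leaving its first term or a $\pi$ entering its last. Hence its long exact sequence breaks into short exact sequences. So each $H^nF$ satisfies (C) and (X), and lies in $D_c(\Lambda_G)$ by (F1).

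*Degree zero.* First ignore the twist. The squares of $\iota$'s give isomorphisms $\bigoplus_{i\in\sigma}M_i\to V_\sigma$. The squares of $\pi$'s give isomorphisms $V_\sigma\to\bigoplus_{i\in\sigma}M_i$. The composite is an invertible matrix $A_\sigma=(x_{ij})$, with $x_{ij}:M_j\to M_i$. By (C), $x_{ii}=1$ and $A_{\sigma'}$ is a principal submatrix of $A_\sigma$.

Conversely, such invertible matrices determine a diagram satisfying every condition except possibly those at the squares (3). Take $V_\sigma=\bigoplus_{i\in\sigma} M_i$, let $\iota$ be the inclusion, and put $\pi=A_{\sigma'}^{-1}\circ\mathrm{pr}\circ A_\sigma$.

Identify the source of (3) with $M_2\oplus M_3$ using $\iota$, and its target with $M_1\oplus M_3$ using $\pi$. The two composites are then
$$\begin{pmatrix}x_{12}&x_{13}\\x_{32}&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}x_{13}x_{32}&x_{13}\\x_{32}&1\end{pmatrix}.$$
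So (3) commutes exactly when $x_{12}=x_{13}x_{32}$. Since $2\to3\to1$ is forward, this is (R2). The total complex is then exact, because its first map is injective, its last is surjective, and the dimensions match.

Invertibility of the $2\times2$ matrices is (R1). It implies invertibility of $A_{123}$: by (R2), the Schur complement of the last diagonal entry is triangular, with diagonal entries $1-x_{13}x_{31}$ and $1-x_{23}x_{32}$. Morphisms of diagrams are exactly the families of maps of the $M_i$ commuting with the $x_{ij}$.

With a twist, $x_{ij}$ includes the gluing map from chart $j$ to chart $i$. Gluing along two forward steps differs from gluing directly by the factor $c_t^{\operatorname{sgn}t}$. This is the factor in (R2). ∎

The following count is the one in [AI, §4.6].

**Lemma 4.2.** *Suppose all $M_i$ have dimension one. Then $v=x_{\bar\alpha}x_\alpha$ is independent of $\alpha$, and if $v\neq0$ then $q=v^{w(G)}$. Every $v\ne0,1$ occurs for some twist.*

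*Proof.* Relation (R2) gives $x_\gamma x_\beta x_\alpha=c_t^{\operatorname{sgn}t}x_\gamma x_{\bar\gamma}$, and likewise after cyclic permutation. So the three edges at a vertex have the same $v$, and $G$ is connected.

If $v\ne0$, the product of the clockwise steps is $c_tv$ at a positive vertex and $c_tv^2$ at a negative one. Each step is clockwise at exactly one end of the edge it crosses. Multiplying over the vertices gives $v^{3(P+N)/2}=q\,v^{P+2N}$, so $q=v^{w(G)}$.

For existence, choose any scalars with $x_\alpha x_{\bar\alpha}=v$, and define $c_t$ by $x_\gamma x_\beta x_\alpha=c_t^{\operatorname{sgn}t}v$. ∎

For a simple object $F\in D_c(\Lambda_G)$, let $v(F)$ be this number for the representation $\bigoplus_nH^nF$.

## 5. Torsion and the proof of Theorem A

Let $B$ be connected, and let $\Lambda\subset J^1B$ be proper over $B$. Assume that, over the complement $B^\circ$ of a closed set of codimension two, the front has only smooth points, cusp edges and double points. This holds for mesh Legendrians and for generic Legendrians.

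Let $E,F\in D_c(\Lambda)$ be simple, and let $s$ be a nowhere zero section of $H^0\mu hom(E,F)$ on $\Lambda$. By (2) and (F3):

$(*)$ *Near each point of the front over $B^\circ$, the section $s$ is induced by an isomorphism $E^\flat\to F^\flat$.*

Indeed, on each local branch the two objects are $L\otimes\mathbb C_Z$ and $L'\otimes\mathbb C_Z$ for the same set $Z$, and $s$ is an isomorphism of the graded lines $L,L'$. Passing from $F$ to $F^\flat$ does not change jumps. So $s$ induces isomorphisms $s_\ell:m_\ell(E)\to m_\ell(F)$.

Take $b\in B$ over which the front is smooth, and trivialize the twist near $b$. Going down the line $\{b\}\times\mathbb R$ gives a sequence of stalks that begins and ends with $0$, and whose successive fibres are the jumps. Multiplicativity of the graded determinant gives an isomorphism
$$\theta_b(F):\bigotimes_{\ell\text{ over }b}\det m_\ell(F)\longrightarrow\mathbb C .$$
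Define the *torsion*
$$\tau_b(E,F,s)=\theta_b(F)\circ\Big(\bigotimes_\ell\det s_\ell\Big)\circ\theta_b(E)^{-1}\in\mathbb C^\times .$$
A change of trivialization affects $E$ and $F$ in the same way, so it does not change this number.

**Lemma 5.1.** *The torsion does not depend on $b$.*

*Proof.* Fix $b_0\in B^\circ$. For each point $o$ of the front over $b_0$, let $J_o(F)$ be the fibre of the map from the stalk above $o$ to the stalk below $o$. For $b$ near $b_0$, the map $\theta_b(F)$ is the tensor product of the isomorphisms
$$\bigotimes_{\ell\text{ near }o}\det m_\ell(F)\longrightarrow\det J_o(F),$$
followed by a trivialization of $\bigotimes_o\det J_o(F)$ that does not depend on $b$. The displayed isomorphisms are natural in $F^\flat$, so by $(*)$ they commute with the maps induced by $s$. Thus $\tau_b$ can be computed from the $J_o$, and it takes a single value near $b_0$. Since $B^\circ$ is connected, the lemma follows. ∎

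**Lemma 5.2.** *For a mesh Legendrian and any $s$,*
$$\tau(E,F,s)=\left(\frac{1-v(F)}{1-v(E)}\right)^{\pm1}.$$

*Proof.* We pass to cohomology throughout, as Proposition 4.1 allows. Over the centre of a face $i$ there are two jumps, $M_i[-1]$ on the upper sheet and $M_i$ on the lower sheet. Let $s^+,s^-:M_i(E)\to M_i(F)$ be the maps induced on them. Then $\tau=(s^-/s^+)^{\pm1}$, with the exponent given by the parity of the degree of $M_i$.

Follow the two sheets across an edge into the adjacent face $j$, until they meet at a cusp. Past the double curves the upper jump is $\operatorname{coker}(\iota:M_j\to V_{ij})[-1]$, identified with $M_i[-1]$ by $\iota:M_i\to V_{ij}$. The lower jump is $\ker(\pi:V_{ij}\to M_j)$, identified with $M_i$ by $\pi:V_{ij}\to M_i$. At the cusp the two are identified by the natural map $\ker\pi\to\operatorname{coker}\iota$.

In the decomposition $V_{ij}=M_i\oplus M_j$ given by $\iota$, the element of this kernel with class $m$ in the cokernel is $(m,-x_{ji}m)$. Its image under $\pi$ in $M_i$ is $(1-v)m$. So transport from the upper to the lower sheet is multiplication by $1-v$. By $(*)$, the section $s$ commutes with each identification used. Hence $s^-(1-v(E))=(1-v(F))s^+$. ∎

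**Proof of Theorem A.** The two graphs have the same number of faces. We may assume that it is at least two. Otherwise $\Sigma$ has positive genus, and we pass to a connected double cover, which doubles both winding numbers.

Perturb the isotopy so that it is stationary near its ends and its trace satisfies the hypothesis of this section over $B=\Sigma\times I$. By Lemma 4.2, choose a twist and a simple sheaf $F$ for $\Lambda_G$ with $v(F)=3$. Then $q=3^{w(G)}$. Put $E=\bigoplus_iS_i$, with the same twist.

Extend $E,F$ over the trace by (F4). The components of the trace are simply connected, so (F2) and (F3) provide a nowhere zero section $s$ of $H^0\mu hom(\mathcal E,\mathcal F)$.

Both $E$ and $\Phi E$ are direct sums of objects each having nonzero jumps on only one component. Some edge separates two different faces, so $v(E)=v(\Phi E)=0$. Put $v'=v(\Phi F)$. Computing the torsion near the two ends, Lemmas 5.1 and 5.2 give
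$$1-v'=(-2)^{\pm1}.$$
So $v'=3$ or $v'=3/2$. By Lemma 4.2,
$$3^{w(G)}=q=(v')^{w(G')}.$$
If $v'=3$, the winding numbers agree. If $v'=3/2$, both are zero. ∎

The same argument controls all degree shifts.

**Theorem 5.3.** *Use a Legendrian isotopy from $\Lambda_G$ to $\Lambda_{G'}$ to identify the faces of $G$ and $G'$, and to identify the faces of $\widetilde G$ and $\widetilde G'$ equivariantly. For twists $c,c'$ with the same class, there is a $\mathbb C$-linear equivalence*
$$\operatorname{Rep}_c(G)\simeq\operatorname{Rep}_{c'}(G')$$
*preserving every $\dim M_i$. The same holds for the untwisted categories of $\widetilde G$ and $\widetilde G'$.*

*Proof.* By (F2) applied to the trace, the graded stalks of any object $H$ satisfy $M_i(\Phi H)\cong M_i(H)[d_i]$. The integer $d_i$ is independent of $H$ and of the twist, and is the same for all lifts of the face $i$.

We claim that all $d_i$ are equal. There is nothing to prove if there is only one face. Otherwise take $F$ as in the preceding proof. Since $v'\neq0$, every map $x_\alpha$ in $\bigoplus_nH^n(\Phi F)$ is nonzero. These maps preserve degree, which proves the claim.

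After an overall shift, $\Phi$ therefore preserves the graded dimensions of all the $M_i$. By Proposition 4.1, an object lies in degree zero exactly when all its $M_i$ do. So $\Phi$ restricts to the required equivalence. ∎

## 6. Recovering the graph

We reserve the word *arrow* for the steps in $\Gamma(G)$. These are the steps that are forward at both ends of the edge they cross. For a polygon $R$, put $\kappa(R)=\prod_{t\in R}c_t^{\operatorname{sgn}t}$.

Let $\alpha$ be an arrow. If its positive side is a polygon $R$, let $p$ be the path formed by the other sides of $R$, let $x_p$ be the composite along $p$, and put $y_\alpha^+=\kappa(R)^{-1}x_p$. If its positive side is not a polygon, put $y^+_\alpha=0$. Define $y_\alpha^-$ in the same way from the negative side. The equations
$$y_\alpha^+=y_\alpha^-\tag{4}$$
are a weighted form of the relations of a dimer algebra; see for example [BKM].

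**Lemma 6.1.** *The following hold for any mesh graph and for its lift.*

1. *The space $\operatorname{Ext}^1(S_i,S_j)$ has a basis given by the arrows $i\to j$.*
2. *A finite-dimensional nilpotent representation of $\Gamma(G)$ satisfying (4) extends to an object of $\operatorname{Rep}_c(G)$.*
3. *If all monochromatic components are finite trees, then every object of $\operatorname{Rep}_c(G)$ satisfies (4), and every step acts as a multiple of a nonempty path of arrows.*

*Proof.* In an extension of $S_i$ by $S_j$, all products of two steps vanish. Then (R1) is automatic, and (R2) says exactly that the steps other than arrows act by zero. This proves 1.

A step across a monochromatic edge is backward at exactly one end. The reverse of an arrow is backward at both ends. At each such end, (R2) expands the step as a multiple of a product of two forward steps. Repeating the expansion moves through a monochromatic component without backtracking, and stops at arrows. For the reverse of an arrow $\alpha$, the expansion on a given side terminates exactly when that side is a polygon, and its result is then $y_\alpha^\pm$. This proves 3.

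For 2, assign to each backward step the result of its expansion if that terminates, and zero if not. By (4), the two values assigned to a reversed arrow agree. Relation (R2) holds, since an expansion fails to terminate exactly when that of one of its two factors does. Relation (R1) follows from nilpotence. ∎

**Proof of the converse in Theorem B.** The graphs have the same number of faces, hence the same number of vertices.

If $G$ is monochromatic, Theorem A shows that $G'$ is monochromatic of the same colour. After an isotopy, their dual triangulations have the same vertex set. Any two such triangulations are related by flips and isotopy [Ha]. So $G$ and $G'$ are equivalent.

Now let $G$ be polyhedral. We work in the universal cover, and write $\Phi$ for the equivalence of Theorem 5.3. The quiver $\Gamma(\widetilde G)$ has no loops. Moreover:

$(\dagger)$ *An arrow joining two vertices of a polygon $R$ is a side of $R$.*

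Indeed, if the arrow is a side of $R'\ne R$, then $R\cap R'$ contains both its endpoints. So $R\cap R'$ is the side of $R'$ that joins them. In particular there are no multiple edges.

*Step 1: the quivers agree.* By Lemma 6.1(3), $S_i$ is the only representation of $\widetilde G$ with its dimension vector. So $\Phi S_i\cong S_i$. By Lemma 6.1(1), the identification of faces gives an equivariant isomorphism $\Gamma(\widetilde G)\cong\Gamma(\widetilde G')$.

*Step 2: the polygons agree.* Let $R$ be a polygon of $\widetilde G$, let $\alpha$ be a side, and let $p$ be the path formed by the other sides. Suppose that the cycle $\partial R$ is not the boundary of a polygon of $\widetilde G'$.

Put $\mathbb C$ at the vertices of $R$. Let the arrows of $p$ act by $1$ and all other arrows by $0$. For $\widetilde G'$, all the $y_\beta^\pm$ then vanish. Otherwise some polygon of $\widetilde G'$ would be bounded by $\beta$ and a subpath of $p$, and by $(\dagger)$ this boundary would be $\partial R$.

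By Lemma 6.1(2) we obtain a representation of $\widetilde G'$. Its subobjects form a chain, and its composition factors follow $p$. Its preimage under $\Phi$ has the same property. The consecutive subquotients of length two in the preimage are nonsplit, so every arrow of $p$ acts nontrivially there. Hence one side of equation (4) at $\alpha$ is nonzero.

The other side is zero, because the other polygon of $\widetilde G$ along $\alpha$ has a vertex outside $R$. This contradicts Lemma 6.1(3).

So every $\partial R$ bounds a polygon of $\widetilde G'$. Each arrow lies on two different such cycles, so these polygons account for both sides of every arrow. They therefore account for all monochromatic components of $\widetilde G'$.

We obtain an equivariant isomorphism of the two polygonal decompositions. It descends to a homeomorphism $\psi$ of $\Sigma$ taking $\Gamma(G)$ to $\Gamma(G')$ and preserving the directions of arrows. It preserves all colours if it preserves orientation, and reverses all colours otherwise.

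*Step 3: $\psi$ is isotopic to the identity.* In positive genus, $\psi$ has a lift commuting with the deck group. So it is homotopic, hence isotopic [E], to the identity.

On the sphere we must show that $\psi$ preserves orientation. Suppose it does not. Then $w(G')=-w(G)$, so $w(G)=0$ by Theorem A. A polygon with $m$ sides has $m-2$ triangles, and each arrow has one side of each colour. It follows that $G$ has equally many positive and negative polygons.

Apply Theorem 5.3 with twists of class $q=2$, and fix isomorphisms $\Phi S_i\cong S_i$. For an arrow $\beta:i\to j$, the functor $\Phi$ acts on $\operatorname{Ext}^1(S_i,S_j)=\mathbb C$ by a scalar $\lambda_\beta\ne0$.

Let $\alpha$ be an arrow, with adjacent polygons $R_\pm$ and complementary paths $p_\pm$. These paths have length at least two and share only their endpoints. Put $\mathbb C$ at their vertices. Choose nonzero scalars $x_\beta$ on their arrows so that (4) holds at $\alpha$, and let all other arrows act by zero. Both sides of every other equation (4) vanish, because distinct polygons share at most one arrow. This defines an object $M$ of $\operatorname{Rep}_c(G)$.

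Each arrow $\beta$ of $p_\pm$ determines a subquotient of $M$ of length two, with extension class $x_\beta$. The composition factors of $M$ have multiplicity one, so $\Phi$ transports their identifications with the $S_i$. In the resulting bases, $\beta$ acts on $\Phi M$ by $\lambda_\beta x_\beta$.

Write $\kappa'$ for the polygon weights of $G'$. Comparing (4) at $\alpha$ for $M$ and for $\Phi M$ shows that
$$\omega(R)=\frac{\kappa(R)}{\kappa'(R)}\prod_{\beta\in\partial R}\lambda_\beta$$
has the same value on $R_+$ and $R_-$. Hence $\omega$ is constant.

Now form $\prod_R\omega(R)^{\operatorname{sgn}R}$, using the colours of $G$. This product is $1$, since the two colours occur equally often. On the other hand, the $\lambda_\beta$ cancel and $\prod_R\kappa(R)^{\operatorname{sgn}R}=q$. Since $G'$ has the opposite colours, $\prod_R\kappa'(R)^{\operatorname{sgn}R}=q^{-1}$. So $1=q^2=4$, a contradiction.

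After an isotopy, $G$ and $G'$ therefore have the same coloured polygons. Any two triangulations of a polygon are related by flips, so $G$ and $G'$ are equivalent. ∎

## 7. Proof of Theorem C

A link is *formally trivial* if it is formally Legendrian isotopic to a union of standard unknots in disjoint Darboux balls. Monochromatic mesh Legendrians are formally trivial [AI, §4.2].

We have $j^1\varphi(\Lambda_G)=\Lambda_{\varphi G}$, where $\varphi G$ is the image graph, with its colours reversed if $\varphi$ reverses orientation. Isotopic diffeomorphisms give Legendrian isotopic links. So it suffices to find $G$ such that $\Lambda_G$ is formally trivial, and is Legendrian isotopic to $\Lambda_{\varphi G}$ only when $\varphi$ is isotopic to the identity. On the sphere, any monochromatic $G$ works by Theorem A. Assume now that the genus is positive.

*Construction.* Take a simplicial triangulation $T$ of $\Sigma$, with as many vertices as desired, and colour its triangles positively. Give its edges distinct positive integer weights $n_e$. Replace each edge $e$ by $2n_e$ parallel edges, and colour the $2n_e-1$ bigons between them $-,+,\dots,-$ in alternation. Divide each bigon into two triangles by a new central vertex joined to its two corners. Let $G$ be the dual mesh graph.

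In $\Gamma(G)$, the ends of $e$ are joined by $n_e$ arrows in each direction, and the new vertices are isolated.

*Rigidity.* Suppose $\Lambda_G$ is Legendrian isotopic to $\Lambda_{\varphi G}$. No step is a loop, so each $S_i$ is determined by its dimension vector. Theorem 5.3 and Lemma 6.1(1) give an equivariant isomorphism $f$ between the lifted quivers.

Choose a lift $\widetilde\varphi$ of $\varphi$. Then $\widetilde\varphi^{-1}f$ induces a weight-preserving automorphism of the 1-skeleton of $\widetilde T$. The weights are distinct and $T$ is simplicial, so this automorphism covers the identity of the 1-skeleton of $T$. It is therefore a deck transformation.

Thus some lift of $\varphi$ agrees with $f$ on the vertices of $\widetilde T$. That lift commutes with the deck group, so $\varphi$ is isotopic to the identity [E].

*Formal triviality.* Let $G^+$ be $G$ with every vertex made positive. Choose functions $h_i$ for $G$ and for $G^+$ that are constant near the corners, and interpolate linearly. This gives a regular homotopy from $\Lambda_G$ to $\Lambda_{G^+}$. Its track in the 6-manifold $J^1\Sigma\times[0,1]$ has one transverse double point for each corner at a negative vertex, and no others.

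Orient each sphere by its upper sheet. At each such corner, list the two branches $i,j$ in clockwise order. In the coordinates $(g_i,g_j)$ all these crossing changes have the same oriented local model. So the intersection sign of the first track with the second is always the same.

The two triangles of a negative bigon have the same three vertices in opposite cyclic orders. The intersection number of two 3-manifolds in a 6-manifold is antisymmetric. Hence the double points fall into pairs of opposite sign. The two points of a pair lift to intersections of the same two lifted components, and these components are simply connected. So their Whitney circle is null-homotopic.

The Whitney trick now removes all double points and gives a smooth concordance. In codimension three, concordance implies isotopy [Hu]. So $\Lambda_G$ and $\Lambda_{G^+}$ are smoothly isotopic.

For Legendrian links of 2-spheres, smooth isotopy implies formal Legendrian isotopy [AI, Remark 1.2(a)]. Indeed, the only obstruction on each component lies in $\pi_3(V_2(\mathbb R^5),U(2))$, where $V_2(\mathbb R^5)$ is the Stiefel manifold. This group vanishes, because $\pi_2U(2)=0$ and the composite $\pi_3U(2)\to\pi_3SO(5)\to\pi_3V_2(\mathbb R^5)$ is onto. Since $\Lambda_{G^+}$ is formally trivial, so is $\Lambda_G$. ∎

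## References

[AI] D. Álvarez-Gavela and K. Igusa, *A Legendrian Turaev torsion via generating families*, J. Éc. polytech. Math. 8 (2021), 57–119. Numbering follows arXiv:1911.01393.

[AIS] D. Álvarez-Gavela, K. Igusa and M. Sullivan, *Legendrian and Lagrangian higher torsion*, arXiv:2603.28007.

[BKM] K. Baur, A. King and B. Marsh, *Dimer models and cluster categories of Grassmannians*, arXiv:1309.6524.

[E] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.

[GKS] S. Guillermou, M. Kashiwara and P. Schapira, *Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems*, Duke Math. J. 161 (2012), 201–245.

[Ha] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991), 189–194.

[Hu] J. F. P. Hudson, *Concordance, isotopy, and diffeotopy*, Ann. of Math. 91 (1970), 425–448.

[KS] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

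[RS] D. Rutherford and M. Sullivan, *Sheaves via augmentations of Legendrian surfaces*, arXiv:1912.06186.

[STZ] V. Shende, D. Treumann and E. Zaslow, *Legendrian knots and constructible sheaves*, Invent. Math. 207 (2017), 1031–1133.
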